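# MIMO Networks with Arbitrary Gaussian Fading: Exact Ergodic Mutual Information and Its Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiani, Win and Shin obtained the exact ergodic mutual information of a MIMO link with interferers, for Rayleigh fading with correlation on one side. We remove both restrictions. For a Rician channel with arbitrary line-of-sight matrix and arbitrary transmit and receive correlation, we express the ergodic mutual information as a single integral of an explicit function. We then treat every circularly symmetric Gaussian channel. If its covariance is a sum of $K$ Kronecker products, the formula has $2K+1$ integrations, whatever the number of antennas. For fixed $K$ and positive semidefinite factors, it can be evaluated in time polynomial in the input size and the number of digits. Without a bound on $K$ the problem is #P-hard, even for Rayleigh fading with independent entries.

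## I. Introduction

The ergodic mutual information of a MIMO Rayleigh channel was computed for uncorrelated fading in [2] and for one-sided correlation in [3]. The main theorem of [1] allows the correlation matrix to have repeated eigenvalues, and thereby covers networks with any number of interferers. Exact results for Rayleigh fading with Kronecker correlation on both sides are given in [4]–[6], and for uncorrelated Rician fading in [6], [7].

More general channels have mostly been studied through bounds and approximations. For correlated Rician fading, bounds appear in [8] and large-system approximations in [9], [10]. Users with different receive correlations are treated asymptotically in [11], [12]. For the jointly correlated (Weichselberger) model there are a bound in terms of permanents [13] and approximations by separable channels [14]. A large-system approximation for arbitrary covariance was recently obtained in [15].

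The closest exact results come from the supersymmetry method of random matrix theory. It gives the eigenvalue density of Wishart matrices with one-sided [16] and two-sided [17] correlation, and of the sum of two Wishart matrices with unequal covariances [18]. These models have zero mean. We know of no earlier exact formula that allows an arbitrary mean together with arbitrary correlation.

The contributions of this paper are the following.

- A single-integral formula for the doubly correlated Rician channel, with no condition on dimensions, ranks, multiplicities or eigenvectors (Theorem 1).
- A formula for every circularly symmetric Gaussian channel (Theorem 2). Its derivation follows the route of [16]–[18], with finite sums in place of anticommuting variables.
- Upper and lower bounds on the cost of evaluation (Theorem 3). They show that no formula valid for all Gaussian channels can be evaluated in polynomial time, unless $\mathrm{FP}=\#\mathrm P$.

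Section II gives the model and Section III the determinant identities that we need. Sections IV, V and VI contain the three theorems. Examples follow in Section VII and conclusions in Section VIII.

Throughout, $\dagger$ denotes conjugate transposition, $\operatorname{adj}$ the adjugate and $\oplus$ the direct sum. We write $x\cdot y=\sum_m x_my_m$, and $[x^k]g$ for a coefficient of $g$. Logarithms are natural, and $h_p=\sum_{j=1}^p1/j$. A standard Gaussian matrix has i.i.d. $\mathcal{CN}(0,1)$ entries.

## II. System Models

A receiver with $p$ antennas observes $H_0x_0+\sum_{k=1}^{N_I}H_kx_k$ in white Gaussian noise. It knows all channel matrices. The inputs are independent Gaussian vectors, whose covariances we absorb into the $H_k$ together with the noise level. Put $H_I=[H_1|\cdots|H_{N_I}]$. As in [1], the ergodic mutual information of user 0 is

$$\mathcal C_{\rm MU}=\mathcal C([H_0|H_I])-\mathcal C(H_I),\qquad \mathcal C(H)=\mathbb E\ln\det(I_p+HH^\dagger).\tag{1}$$

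It therefore suffices to study $\mathcal C(H)$. Let $H=M+Z$ be $p\times n$, where $M$ is deterministic and $Z$ is circularly symmetric Gaussian with

$$\mathbb E\{Z_{ij}\overline{Z_{kl}}\}=\sum_{m=1}^K(R_m)_{ik}(T_m)_{lj}.\tag{2}$$

Here $R_m$ and $T_m$ are Hermitian. Every covariance has this form with $K\le\min(p^2,n^2)$, as one sees by expanding in a basis of Hermitian matrices on the smaller side. We call (2) *semidefinite* if all $R_m,T_m\succeq0$. The following models are semidefinite.

1. The doubly correlated Rician channel $M+R^{1/2}GT^{1/2}$, with $G$ standard Gaussian, has $K=1$.
2. In a network of independent users $H_k=M_k+R_k^{1/2}G_kT_k^{1/2}$, the matrices in (1) need one term for each distinct $R_k$.
3. Independent entries with arbitrary variances, and hence the Weichselberger model, need $K\le\min(p,n)$.

We put $N=p+n$, $R(t)=\sum_mt_mR_m$ and $T(r)=\sum_mr_mT_m$.

## III. Gaussian Averages of Determinants

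For a polynomial $g(s,q)$ in $s,q\in\mathbb C^K$, define the finite sum

$$\mathcal Fg=\exp(\partial_s\cdot\partial_q)\,g\big|_{s=q=0}.$$

The first lemma is a version of the identities for expected characteristic polynomials in [19], [20].

**Lemma 1.** For every $N\times N$ matrix $Y$,

$$\mathbb E\det\left(Y+\begin{bmatrix}0&Z\\-Z^\dagger&0\end{bmatrix}\right)=\mathcal F\det\big(Y+R(s)\oplus T(q)\big).$$

The second lemma represents a log-determinant by exponentials of quadratic forms. For $p=1$ it is Frullani's integral.

**Lemma 2.** Let $W\succ0$ be $p\times p$, and write $\operatorname{adj}(zI+W)=\sum_{k=0}^{p-1}z^kA_k$. With $d\xi$ the uniform probability on the unit sphere of $\mathbb C^p$, set

$$j_W(r)=\frac{1}{(p-1)!}\sum_{k=0}^{p-1}(k+1)!\,r^{p-k-2}\int e^{-r\xi^\dagger W\xi}\,\xi^\dagger A_k\xi\,d\xi .$$

Then

$$\ln\det W=p(h_p-1)+\int_0^\infty\Big(\frac{pe^{-r}}r-j_W(r)\Big)dr.\tag{3}$$

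If $W\succeq\lambda I$ with $\lambda>0$, the integral of the absolute value of the integrand is at most $c_{p,\lambda}(1+\|W\|)^p$.

Both lemmas are proved in Appendix I.

Now let $H=M+R^{1/2}GT^{1/2}$, with $R\succ0$ and $T\succeq0$. Define

$$X=R^{-1/2}M,\qquad Y(r)=R^{-1}+X(I+rT)^{-1}X^\dagger .$$

Define $p\times p$ matrices $C_{k,l}$ by

$$\det(I+qT)\operatorname{adj}\big(sI+Y(q)\big)=\sum_{k,l}s^kq^lC_{k,l}.\tag{4}$$

This is a polynomial, because it is the upper left block of the adjugate of

$$\begin{bmatrix}sI+R^{-1}&X\\-X^\dagger&I+qT\end{bmatrix}.\tag{5}$$

The next lemma shows that the average of each term of $j_W$ factorizes, whatever the mean.

**Lemma 3.** Let $\tilde H=X+GT^{1/2}$ and $W=R^{-1}+\tilde H\tilde H^\dagger$, and let $A_k$ be as in Lemma 2. For every unit vector $\xi$ and $r\ge0$,

$$\mathbb E\{e^{-r\xi^\dagger W\xi}\,\xi^\dagger A_k\xi\}=\frac{e^{-r\xi^\dagger Y(r)\xi}}{\det(I+rT)}\;\xi^\dagger\,\mathbb E\{A_k\}\,\xi,\qquad 
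\mathbb E A_k=\sum_{l\ge0}\frac{(k+l)!}{k!}C_{k+l,l}.$$

*Proof.* Let the columns of $V$ be an orthonormal basis of $\xi^\perp$. Then

$$\xi^\dagger\operatorname{adj}(zI+W)\xi=\det\big(V^\dagger(zI+W)V\big).$$

This depends on $G$ only through $V^\dagger G$, while $\xi^\dagger W\xi$ depends only on $\xi^\dagger G$. These two Gaussian matrices are independent. Since $\tilde H^\dagger\xi\sim\mathcal{CN}(X^\dagger\xi,T)$, the exponential has mean $e^{-r\xi^\dagger Y(r)\xi}/\det(I+rT)$. This proves the first identity.

For the second, apply Lemma 1 to $GT^{1/2}$ and to the matrix (5) at $(s,q)=(z,0)$. Differentiating in the entries of the upper left block gives

$$\mathbb E\operatorname{adj}(zI+W)=\mathcal F\sum_{k,l}(z+s)^kq^lC_{k,l}=\sum_{k\ge l}\frac{k!}{(k-l)!}z^{k-l}C_{k,l}.\qquad\square$$

## IV. Ergodic Mutual Information of the Doubly Correlated Rician Channel

**Theorem 1.** Let $H=M+R^{1/2}GT^{1/2}$, with $M$ arbitrary, $R\succ0$ and $T\succeq0$. Put

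$$B(r)=\sum_{k\ge l}k!\,(k-l+1)\,r^{l-k-2}\,C_{k,l}.$$

Then

$$\mathcal C(H)=\ln\det R+p(h_p-1)+\int_0^\infty\Big(\frac{pe^{-r}}r-\frac{J(r)}{\det(I+rT)}\Big)dr,\tag{6}$$

where the integral converges absolutely and

$$J(r)=\sum_{\text{poles}}\operatorname*{Res}_{t}\ e^{rt}\,\frac{\operatorname{tr}\{B(r)(tI+Y(r))^{-1}\}}{\det(tI+Y(r))}.\tag{7}$$

*Proof.* With $W$ as in Lemma 3, we have $\mathcal C(H)=\ln\det R+\mathbb E\ln\det W$. Since $W\succeq R^{-1}$, the bound in Lemma 2 lets us take the expectation inside (3). Lemma 3 gives $\sum_k(k+1)!\,r^{-k-2}\,\mathbb EA_k=B(r)$, and hence

$$\mathbb E\,j_W(r)=\frac{1}{\det(I+rT)}\,\frac{r^p}{(p-1)!}\int e^{-r\xi^\dagger Y(r)\xi}\,\xi^\dagger B(r)\xi\,d\xi .$$

Hold $Y=Y(r)$ and $B=B(r)$ fixed. In polar coordinates, the Laplace transform of

$$\rho\mapsto\frac{\rho^p}{(p-1)!}\int e^{-\rho\xi^\dagger Y\xi}\,\xi^\dagger B\xi\,d\xi$$

is

$$\pi^{-p}\int_{\mathbb C^p}e^{-u^\dagger(tI+Y)u}\,u^\dagger Bu\,du=\frac{\operatorname{tr}\{B(tI+Y)^{-1}\}}{\det(tI+Y)}.$$

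This rational function is strictly proper, so its inverse transform is a sum of residues. Setting $\rho=r$ gives (7). $\square$

Suppose that $Y(r)$ has distinct eigenvalues $y_j$, with unit eigenvectors $\psi_j$. Put $c_j=\psi_j^\dagger B(r)\psi_j$. Then (7) reads

$$J(r)=\sum_{j=1}^p\frac{e^{-ry_j}}{\prod_{i\ne j}(y_i-y_j)}\Big(rc_j+\sum_{i\ne j}\frac{c_i-c_j}{y_i-y_j}\Big).\tag{8}$$

Repeated eigenvalues only raise the order of the poles in (7).

The assumption $R\succ0$ is no restriction. If $R=R'\oplus0$ in some basis, then $H$ consists of random rows $H'$ and deterministic rows $M''$. With $F=I+M''^\dagger M''$,

$$\mathcal C(H)=\ln\det F+\mathcal C(H'F^{-1/2}).$$

The last channel has receive correlation $R'\succ0$ and transmit correlation $F^{-1/2}TF^{-1/2}$, so Theorem 1 applies to it.

## V. Ergodic Mutual Information of an Arbitrary Gaussian Channel

Return to the general covariance (2), and define

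$$\Lambda_z(t,r)=\begin{bmatrix}zI+R(t)&M\\-M^\dagger&I+T(r)\end{bmatrix},\qquad D_z(t,r)=\det\Lambda_z(t,r).$$

Let $E_m=R_m\oplus0$ and $E_{K+m}=0\oplus T_m$. Let $i\mapsto i^*$ exchange $m$ and $K+m$. For $N\times N$ matrices $Q$ and $\Gamma$, set

$$\Psi(Q,\Gamma)=\sum_{A\subseteq\{1,\dots,2K\}}\ \sum_{\sigma,\tau\in\operatorname{Sym}(A)}\operatorname{sgn}\sigma\prod_{\substack{\text{cycles}\\(i_1\dots i_l)\text{ of }\tau}}\operatorname{tr}\prod_{j=1}^{l}\big(QE_{i_j^*}\Gamma E_{\sigma(i_j)}\big).$$

The empty set contributes 1, and the number of terms depends only on $K$. Our integrand is the rational function

$$f_z(t,r)=\frac{1}{D_z(t,r)}\,\mathcal F\,\partial_x\Big[D_x(s,q)\,\Psi\big(\Lambda_z(t,r)^{-1},\Lambda_x(s,q)^{-1}\big)\Big]_{x=z}.\tag{9}$$

The bracket is a polynomial in $(x,s,q)$, as the proof of the next lemma shows.

For $w=(u,v)\in\mathbb C^p\times\mathbb C^n$, put $\mathbf a=(u^\dagger R_mu)_m$ and $\mathbf b=(v^\dagger T_mv)_m$. From (2),

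$$\mathbf a\cdot\mathbf b=\mathbb E|u^\dagger Zv|^2\ge0,\qquad R(\mathbf b)=\mathbb E\{Zvv^\dagger Z^\dagger\}\succeq0.\tag{10}$$

Also

$$w^\dagger\Lambda_z(t,r)w=w^\dagger\Lambda_z(0,0)w+t\cdot\mathbf a+r\cdot\mathbf b.\tag{11}$$

**Lemma 4.** Let $S(w)=\sum_{i=1}^{2K}E_iww^\dagger E_{i^*}$ and $\Pi_z(w)=\mathcal F\,\partial_z\det(\Lambda_z(s,q)+S(w))$. For $z>0$,

$$\mathbb E\operatorname{tr}(zI+HH^\dagger)^{-1}=\pi^{-N}\int e^{-w^\dagger\Lambda_z(0,0)w-\mathbf a\cdot\mathbf b}\,\Pi_z(w)\,dw.\tag{12}$$

For all complex $(z,t,r)$ such that $\Lambda_z(t,r)$ has positive definite Hermitian part,

$$f_z(t,r)=\pi^{-N}\int e^{-w^\dagger\Lambda_z(t,r)w}\,\Pi_z(w)\,dw.\tag{13}$$

*Proof.* See Appendix I. $\square$

**Theorem 2.** For every circularly symmetric Gaussian channel with mean $M$ and covariance (2),

$$\mathcal C(H)=\int_1^\infty\Big(\frac pz-\mathcal Bf_z\Big)dz.\tag{14}$$

Here, with $\Delta=\{t\in\mathbb R^K:I+2R(t)\succ0\}$,

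$$\mathcal Bf_z=\lim_{\epsilon\downarrow0}\frac1{(2\pi)^K}\int_\Delta\int_{\mathbb R^K}f_z(t,\mathrm iy)\,e^{\mathrm it\cdot y-\epsilon|y|^2}\,dy\,dt.\tag{15}$$

In the semidefinite case no limit is needed. Choose $0<\delta\le1$ with $\delta\|\sum_mR_m\|\le\frac12$ and $\delta\|\sum_mT_m\|\le\frac12$. Let $\gamma_\pm$ be the outgoing rays $-\delta+e^{\pm\mathrm i\pi/3}[0,\infty)$. Then

$$\mathcal Bf_z=\frac1{(2\pi\mathrm i)^K}\prod_{m=1}^K\Big(\int_{\gamma_+\times\gamma_+}-\int_{\gamma_-\times\gamma_-}\Big)\,e^{t\cdot r}f_z(t,r)\,dt\,dr,\tag{16}$$

where the $m$th factor acts on $(t_m,r_m)$. These integrals converge absolutely.

*Proof.* We have $\ln(1+\lambda)=\int_1^\infty\big(z^{-1}-(z+\lambda)^{-1}\big)dz$, with a nonnegative integrand. So it suffices to show that (15) and (16) both equal (12) for $z\ge1$.

On both domains the Hermitian part of $\Lambda_z$ is at least $I/2$. We may therefore insert (13) and integrate over $w$ last. By (11), it remains to show that each operation maps $e^{-t\cdot\mathbf a-r\cdot\mathbf b}$ to $e^{-\mathbf a\cdot\mathbf b}$.

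In (15), integration over $y$ leaves

$$\int_\Delta\varphi_\epsilon(t-\mathbf b)\,e^{-t\cdot\mathbf a}\,dt,$$

where $\varphi_\epsilon$ is the centered Gaussian density with covariance $2\epsilon I$. On $\Delta$ we have $t\cdot\mathbf a\ge-|u|^2/2$, so this integral is at most $e^{|u|^2/2}$. It tends to $e^{-\mathbf a\cdot\mathbf b}$, because $\mathbf b$ lies in the open set $\Delta$ by (10). Dominated convergence in $w$ completes this case.

In (16), write $t_m=-\delta+xe^{\pm\mathrm i\pi/3}$ and $r_m=-\delta+ye^{\pm\mathrm i\pi/3}$. Then

$$|e^{t_mr_m}|=e^{\delta^2-\delta(x+y)/2-xy/2},\tag{17}$$

which gives absolute convergence. For scalars $a,b\ge0$ and $t\in\gamma_\pm$,

$$\int_{\gamma_\pm}e^{tr-ta-rb}\,dr=\frac{e^{-ta-\delta(t-b)}}{b-t}.$$

The contour $\gamma_+-\gamma_-$ can be closed to the right, and it surrounds $t=b$ clockwise. The $t$ integral is therefore $2\pi\mathrm i\,e^{-ab}$. Apply this for each $m$. $\square$

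## VI. The Cost of Evaluation

Let the entries of $M$, $R_m$ and $T_m$ have rational real and imaginary parts, with total description length $\ell$. The task is to compute $\mathcal C(H)$ within $2^{-b}$, where $b$ is given in unary. Put $P=\mathbb E\operatorname{tr}HH^\dagger$.

We use two known facts. Computing the permanent of a $K\times K$ zero-one matrix is #P-hard [21]. Under the counting exponential time hypothesis (#ETH), it cannot be done in time $2^{o(K)}$ [22].

**Theorem 3.**

a) The task can be solved in time $(\ell+b)^{O(K)}$ for semidefinite covariances, and in time $(\ell+b+P)^{O(K)}$ for all covariances.

b) The task is #P-hard under polynomial-time Turing reductions, even when $M=0$, the entries of $H$ are independent and $P\le1$.

c) Under #ETH, it cannot be solved in time $(\ell+b)^{o(K/\log K)}$, even for those channels.

*Proof.* See Appendix II. $\square$

Under #ETH, the exponent in a) is thus optimal up to a factor $\log K$. Parts b) and c) concern high accuracy. They do not affect Monte Carlo estimation, whose cost is exponential in $b$.

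## VII. Examples

We first return to the channel of [1]. Take $M=0$ and $R=I_p$, and let $e_l$ be the $l$th elementary symmetric function of the eigenvalues of $T$. Then $Y(r)=I$ and $C_{k,l}=\binom{p-1}ke_lI$, so Theorem 1 gives

$$\mathcal C=p(h_p-1)+\int_0^\infty e^{-r}\Big[\frac pr-\frac1{\det(I+rT)}\sum_{0\le l\le k<p}\frac{(k-l+1)\,e_l\,r^{p-2-k+l}}{(p-1-k)!}\Big]dr.$$

This evaluates the quantity in [1, Theorem 1] without reference to multiplicities. As a check, take $p=2$ and $T=\rho I_n$. Expansion at $\rho=0$ gives $2n\rho-n(n+2)\rho^2+O(\rho^3)$. This agrees with the Wishart moments $\mathbb E\operatorname{tr}GG^\dagger=2n$ and $\mathbb E\operatorname{tr}(GG^\dagger)^2=2n(n+2)$.

As a second example, take two receive antennas and arbitrary $n$, $M$, $R\succ0$ and $T$. Then (6) holds with

$$B(r)=2r^{-3}I+r^{-2}\operatorname{adj}\big(R^{-1}+XX^\dagger+(\operatorname{tr}T)I\big),$$

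and (8) has only two terms.

Finally, consider a network whose users share the receive correlation $R$. Each may have its own line-of-sight matrix, transmit correlation, precoder and power. Both matrices in (1) are then doubly correlated Rician, with concatenated means and block diagonal $T$. Hence $\mathcal C_{\rm MU}$ is a single integral for any number of interferers. If the users have $K$ different receive correlations, (14) and (16) apply.

## VIII. Conclusion

We have extended the exact analysis of [1] to every circularly symmetric Gaussian channel. The cost of evaluation is governed by the number $K$ of Kronecker terms in the covariance. One term gives a single integral, while an unbounded number gives a #P-hard problem. Two gaps remain in Theorem 3: the factor $\log K$ in the exponent, and the dependence on $P$ when the terms are not semidefinite.

## Appendix I: Proofs of the Lemmas

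### A. Proof of Lemma 1

Let $\partial_{i,j}$ denote differentiation in the entry $(i,j)$ of $Y$. By Wick's formula, the left side is $e^{\mathcal D}\det Y$. By the chain rule, the right side is $e^{\mathcal D'}\det Y$. The operators are

$$\mathcal D=-\sum(R_m)_{ik}(T_m)_{lj}\,\partial_{i,p+j}\,\partial_{p+l,k},\qquad
\mathcal D'=\sum(R_m)_{ik}(T_m)_{lj}\,\partial_{i,k}\,\partial_{p+l,p+j},$$

with sums over all indices. The determinant is alternating in its columns, so $\mathcal D\det=\mathcal D'\det$. Since $\mathcal D$ and $\mathcal D'$ commute, $\mathcal D^j\det=\mathcal D'^j\det$ for every $j$. $\square$

### B. Proof of Lemma 2

For $z,r>0$, define

$$g(z,r)=\frac{zr^pe^{-zr}}{(p-1)!}\int e^{-r\xi^\dagger W\xi}\,\xi^\dagger\operatorname{adj}(zI+W)\xi\,d\xi,\qquad g_0(z,r)=\frac{z^pr^pe^{-(z+1)r}}{(p-1)!}.$$

Integration over $z$ gives $j_W(r)$ and $pe^{-r}/r$, respectively. Integration over $r$ turns the first expression into a Gaussian integral over $\mathbb C^p$, and gives

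$$\int_0^\infty g\,dr=z\operatorname{tr}(zI+W)^{-2},\qquad\int_0^\infty g_0\,dr=\frac{pz^p}{(1+z)^{p+1}}.$$

We next check that $g_0-g$ is absolutely integrable. A term of $g$ with $k\le p-2$ contributes at most a constant times $\|A_k\|\int_0^\infty r^{p-k-2}e^{-\lambda r}dr$. The remaining term has $A_{p-1}=I$. Combined with $g_0$, it contributes at most

$$p\iint|e^{-r}-e^{-r\xi^\dagger W\xi}|\,\frac{dr}r\,d\xi=p\int|\ln\xi^\dagger W\xi|\,d\xi.$$

This proves the stated bound and justifies Fubini's theorem.

The integral in (3) is therefore

$$\int_0^\infty\Big(\frac{pz^p}{(1+z)^{p+1}}-z\operatorname{tr}(zI+W)^{-2}\Big)dz.$$

Over $[0,L]$, the first term integrates to $p(\ln L-h_p)+o(1)$. The second integrates to $p\ln L-\ln\det W-p+o(1)$. Letting $L\to\infty$ gives (3). $\square$

### C. Proof of Lemma 4

Put $L_z=\begin{bmatrix}zI&H\\-H^\dagger&I\end{bmatrix}$. Its determinant is $\det(zI+HH^\dagger)$, and its Hermitian part is positive definite. Hence

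$$\operatorname{tr}(zI+HH^\dagger)^{-1}=\frac{\partial_z\det L_z}{\det L_z}=\pi^{-N}\int e^{-w^\dagger L_zw}\,\partial_z\det L_z\,dw.$$

The modulus of the exponential does not depend on $H$, so the expectation can be taken inside.

The random factor in the exponential is $e^\eta$, where $\eta=\overline{u^\dagger Zv}-u^\dagger Zv$. For a polynomial $g$, the Gaussian shift formula gives

$$\mathbb E\{e^\eta g(Z,\bar Z)\}=e^{\mathbb E\eta^2/2}\,\mathbb E\,g\big(Z+\mathbb E\{Z\eta\},\ \bar Z+\mathbb E\{\bar Z\eta\}\big).$$

By (2),

$$\tfrac12\mathbb E\eta^2=-\mathbf a\cdot\mathbf b,\qquad\mathbb E\{Z\eta\}=\sum_mR_muv^\dagger T_m,\qquad\mathbb E\{\bar Z\eta\}=-\overline{\mathbb E\{Z\eta\}}.$$

The shift therefore adds $S(w)$ to $L_z$. Lemma 1 now gives (12).

For (13), take $(x,s,q)$ with $\Gamma=\Lambda_x(s,q)^{-1}$ defined. Sylvester's identity and the expansion in principal minors give

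$$\det(\Lambda_x(s,q)+S(w))=D_x(s,q)\sum_A\sum_{\sigma\in\operatorname{Sym}(A)}\operatorname{sgn}\sigma\prod_{i\in A}w^\dagger E_{i^*}\Gamma E_{\sigma(i)}w.$$

If $\Lambda=Q^{-1}$ has positive definite Hermitian part, Wick's formula reads

$$\pi^{-N}\int e^{-w^\dagger\Lambda w}\prod_{i\in A}w^\dagger X_iw\,dw=\frac1{\det\Lambda}\sum_{\tau\in\operatorname{Sym}(A)}\ \prod_{\text{cycles of }\tau}\operatorname{tr}(QX_{i_1}\cdots QX_{i_l}).$$

Take $\Lambda=\Lambda_z(t,r)$. The Gaussian integral of $\det(\Lambda_x(s,q)+S(w))$ then equals the bracket in (9) divided by $D_z(t,r)$. In particular, the bracket is a polynomial in $(x,s,q)$. Applying $\mathcal F\partial_x$ at $x=z$ gives (13). $\square$

## Appendix II: Proof of Theorem 3

Put $\mu_k=\mathbb E\operatorname{tr}(HH^\dagger)^k$. Each entry satisfies $\mathbb E|H_{ij}|^{2k}\le k!\,(\mathbb E|H_{ij}|^2)^k$. Minkowski's inequality therefore gives, for $k\ge1$,

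$$\mu_k\le\mathbb E(\operatorname{tr}HH^\dagger)^k\le k!\,P^k.\tag{18}$$

By (9), $f_z$ is a polynomial divided by $D_z^{2K+1}$. It is obtained by arithmetic on polynomials of degree $O(KN)$ in $4K+2$ variables, and $\Psi$ has $K^{O(K)}$ terms. Thus $f_z$ can be computed symbolically in time $\ell^{O(K)}$.

### A. Part a), semidefinite covariances

Here "poly" means a polynomial in $\ell+b$. Choose a rational $\delta\ge2^{-\rm poly}$, and parametrize the rays in (16) by arc length.

The integrand of (14) lies in $[0,P/z^2]$, so we may cut $z$ off at some $z_{\max}=2^{\rm poly}$. By (13), $|f_z|\le2^{\rm poly}$ whenever $|z|\le2z_{\max}$ and the Hermitian part of $\Lambda_z$ is at least $I/4$. By (17), we may then cut each ray off at length ${\rm poly}/\delta$.

Divide the range of $z$ into intervals $[x,1.1x]$. Divide each ray into $[0,\delta/20]$ and intervals $[x,1.1x]$. Each variable needs poly intervals. Around each interval take the concentric complex disc whose radius is the length of the interval.

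On these discs $\operatorname{Re}z\ge0.95$. Each $t_m$ and $r_m$ has the form $-\delta'+xe^{\pm\mathrm i\theta}$, with

$$x\ge0,\qquad|\delta'-\delta|\le\delta/10,\qquad|\theta-\pi/3|\le1/10.$$

Hence the Hermitian part of $\Lambda_z$ is at least $I/4$. Moreover, in the expansion of $t_mr_m$ every term except the product of the two values $\delta'$ has nonpositive real part. So $\operatorname{Re}(t_mr_m)\le2$.

The integrand is therefore holomorphic and bounded by $2^{\rm poly}$ on every product of discs. Its Taylor series converges with ratio $1/2$ in each variable on the corresponding box. The product Gauss–Legendre rule with $d$ nodes per variable thus has error at most $2^{\rm poly}4^{-d}$, and $d={\rm poly}$ suffices.

There are ${\rm poly}^{2K+1}$ nodes in total. Since $|D_z|\ge4^{-N}$ there, poly bits of working precision suffice.

### B. Part a), arbitrary covariances

We first compute the moments. In (12), expand $e^{-\mathbf a\cdot\mathbf b}$ through order $k$. By (10), the remainder is at most $(\mathbf a\cdot\mathbf b)^{k+1}=O(|u|^{2k+2}|v|^{2k+2})$. The polynomial $\Pi_z$ has degree at most $p-1$ in $z$, so this remainder contributes $O(z^{-k-2})$ as $z\to\infty$. By (11) and (13),

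$$\mu_k=(-1)^k\,[z^{-k-1}]\sum_{j=0}^k\frac{(-\partial_t\cdot\partial_r)^j}{j!}f_z(t,r)\Big|_{t=r=0},$$

where the rational function is expanded at infinity. This gives $\mu_k$ exactly in time $(\ell+k)^{O(K)}$.

Next we approximate the logarithm by a polynomial. For a positive integer $\kappa$, put

$$h=\lceil4\kappa P\rceil+2,\qquad d=\kappa h,\qquad\rho=1-1/h,\qquad L=4h(h-1).$$

Let $\mathrm{Ch}_j$ be the Chebyshev polynomials of the first kind. Their logarithmic generating function gives

$$\ln(1+x)=2\sum_{j\ge1}\frac{\rho^j}j\big(1-\mathrm{Ch}_j(1-2x/L)\big),\qquad0\le x\le L.$$

Truncation at $j=d$ has error at most $4e^{-\kappa}$ on $[0,L]$. For $x>L$ we have $|\mathrm{Ch}_j(1-2x/L)|\le(4x/L)^j$, so the error is at most $(4d+L)(4x/L)^d$.

Sum over the eigenvalues of $HH^\dagger$, and use (18) and $4dP/L\le1/2$. The expected error is at most

$$4pe^{-\kappa}+(4d+4d^2)2^{-d}.$$

Thus $\kappa=O(b+\log p)$ suffices, and $\mathcal C(H)$ is approximated by an explicit rational combination of $\mu_1,\dots,\mu_d$.

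### C. Parts b) and c)

The reduction uses polynomial interpolation, as is usual in counting complexity.

*Step 1: from mutual information to moments.* Let $H\neq0$ have independent centered entries with integer variances. By Wick's formula, each $\mu_l$ is an integer. Fix $k$, and put $A=(k+1)!\,P^{k+1}$ and $\gamma=1/(8A)$. For $l\le k$, Taylor's theorem and (18) give

$$\Big|\mathcal C(\sqrt\gamma H)-\sum_{j=1}^l\frac{(-1)^{j-1}\gamma^j\mu_j}j\Big|\le\frac{\gamma^{l+1}A}{l+1}.$$

Suppose that $\mathcal C(\sqrt\gamma H)$ is known within $\gamma^k/(8k)$. Once $\mu_1,\dots,\mu_{l-1}$ are known, this inequality determines $\mu_l$ within $1/4$, and hence exactly. So one evaluation, to polynomially many bits, yields $\mu_k$. The channel evaluated has total power $\gamma P\le1$.

*Step 2: a family of channels.* Let $\Omega$ be a $K\times K$ zero-one matrix, and let $\alpha,\beta,\theta$ be positive integers. Put $p=\alpha K$ and $k=p+K$. Define

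$$\Sigma_0=\theta I_p,\qquad\Sigma_j=\operatorname{diag}(\Omega_{1j},\dots,\Omega_{Kj})\otimes I_\alpha\quad(1\le j\le K).$$

Let $H$ have independent columns, with $\beta$ columns distributed as $\mathcal{CN}(0,\Sigma_j)$ for each $j=0,\dots,K$. Its entries are independent. Its rows fall into $K$ groups with equal variances, so (2) holds with $K$ semidefinite terms.

Let $U$ be an independent standard Gaussian $p\times\nu$ matrix, and put $V=UU^\dagger$. Averaging $\exp(-\gamma\operatorname{tr}U^\dagger HH^\dagger U)$ in the two possible orders gives, for $\gamma\ge0$,

$$\mathbb E\det(I+\gamma HH^\dagger)^{-\nu}=\mathbb E\prod_{j=0}^K\det(I+\gamma\Sigma_jV)^{-\beta}.\tag{19}$$

Compare the $k$th Taylor coefficients at $\gamma=0^+$. Differentiation under the expectations is valid, because all derivatives are bounded by polynomials in Gaussian variables.

On the left, the coefficient is a polynomial in $\nu$ whose linear term is $(-1)^k\mu_k\nu/k$. On the right, it is a polynomial $c(\nu,\beta,\theta)$ of degree at most $k$ in each of $\beta$ and $\theta$. It is polynomial in $\nu$ because $V$ is a sum of $\nu$ i.i.d. matrices. Hence

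$$\mu_k=(-1)^kk\,[\nu^1]\,c(\nu,\beta,\theta).$$

Using Step 1 for $1\le\beta,\theta\le k+1$, we can interpolate this polynomial. In particular, we can compute $[\nu^1\theta^p]\,c(\nu,-1,\theta)$.

*Step 3: identifying the coefficient.* Define

$$F(V)=[\gamma^K]\prod_{j=1}^K\det(I+\gamma\Sigma_jV),$$

and let $\phi(\nu)$ be the polynomial equal to $\mathbb EF(V)$ for all positive integers $\nu$. Since $[\theta^p]\det(I+\gamma\theta V)=\gamma^p\det V$,

$$[\theta^p]\,c(\nu,-1,\theta)=\mathbb E\{F(V)\det V\}.$$

For $\nu\ge p$, the Wishart density of $V$ is proportional to $(\det V)^{\nu-p}e^{-\operatorname{tr}V}$. Multiplication by $\det V$ raises $\nu$ by one, so

$$[\theta^p]\,c(\nu,-1,\theta)=\nu(\nu-1)\cdots(\nu-p+1)\,\phi(\nu+1).$$

Both sides are polynomials, so this holds identically in $\nu$. The linear coefficient is $(-1)^{p-1}(p-1)!\,\phi(1)$. We can therefore compute $\phi(1)$.

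For $\nu=1$ we have $V=uu^\dagger$ and $F(V)=\prod_ju^\dagger\Sigma_ju$. Let $x_i$ be the sum of the squared moduli of the entries of $u$ in group $i$. The $x_i$ are independent, with moments $(\alpha)_d=\alpha(\alpha+1)\cdots(\alpha+d-1)$. Thus

$$\phi(1)=\mathbb E\prod_{j=1}^K\sum_{i=1}^K\Omega_{ij}x_i=\sum_{g}\ \prod_{j=1}^K\Omega_{g(j),j}\prod_{i=1}^K(\alpha)_{|g^{-1}(i)|},$$

where $g$ runs over all maps from $\{1,\dots,K\}$ to itself.

The last expression is a polynomial in $\alpha$ of degree at most $K$, so we can interpolate it from $\alpha=1,\dots,K+1$. At $\alpha=-1$ we have $(\alpha)_1=-1$ and $(\alpha)_d=0$ for $d\ge2$. Only bijections survive, and the value is $(-1)^K\operatorname{per}\Omega$.

The reduction makes $K^{O(1)}$ evaluations, each with $K$ Kronecker terms and $\ell+b=K^{O(1)}$. This proves b) by [21]. An algorithm as in c) would compute $\operatorname{per}\Omega$ in time $K^{o(K/\log K)}=2^{o(K)}$, which contradicts [22] under #ETH. $\square$
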